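\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\subs}{\subseteq}
\newcommand{\E}{\mathbb{E}}

\title{Optimal labels for totally balanced matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A zero-one matrix is totally balanced if none of its submatrices is the incidence matrix of a cycle of length at least three. We prove that the rows and columns of an $n\times n$ totally balanced matrix can be given labels of $O(\log^2 n)$ bits so that every entry can be computed, in constant time, from the labels of its row and its column. This matches the counting bound, and settles Spinrad's problem on the representation of chordal bipartite graphs. We further show that labels of the same order of length determine exact distances in chordal bipartite graphs. We apply our results to strongly chordal graphs, universal graphs and coverings by all-1 submatrices.
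\end{abstract}

\section{Introduction}

Excluding a submatrix can greatly reduce the amount of information in a zero-one matrix. In this paper, we ask whether this information can be shared evenly among the rows and columns, in such a way that an entry can be recovered from its own row and column alone. We answer this question for the matrices that avoid
\[ \Gamma=\begin{pmatrix}1&1\\1&0\end{pmatrix}. \]
All logarithms are in base 2.

A matrix is \emph{$\Gamma$-free} if $\Gamma$ is not a submatrix of it. Up to the order of their rows and columns, the $\Gamma$-free matrices are exactly the \emph{totally balanced} matrices \cite{AF,HKS,L}. Equivalently, they are the biadjacency matrices of the \emph{chordal bipartite graphs}, the bipartite graphs with no induced cycle of length greater than 4.

An \emph{adjacency labeling} for a class of graphs assigns a binary string to each vertex of each graph in the class, so that a fixed algorithm, the \emph{decoder}, can tell from the labels of two vertices whether they are adjacent \cite{KNR}. In a \emph{distance labeling}, the decoder has to output the distance between the two vertices \cite{P,GPPR}. Running times refer to the standard word RAM, with words of $\Theta(\log n)$ bits. Our first result is the following.

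\begin{theorem}\label{thm:adj}
Chordal bipartite graphs on $n$ vertices have an adjacency labeling with labels of at most $(4+o(1))\log^2 n$ bits. They also have one with labels of $O(\log^2 n)$ bits and a constant-time decoder.
\end{theorem}

Spinrad \cite{S95} proved that there are $2^{\Theta(n\log^2 n)}$ chordal bipartite graphs on $n$ vertices, and gave an encoding of optimal size. This encoding is global: it records the 1-entries that are not forced by the exclusion of $\Gamma$. The questions of whether optimal size is compatible with fast adjacency queries, and whether it can be attained by vertex labels, go back to Spinrad; see his monograph \cite{S03}. Theorem~\ref{thm:adj} answers both.

Counting alone cannot give such a result. Hatami and Hatami \cite{HH} showed that there are hereditary classes with only $2^{O(n\log n)}$ members on $n$ vertices that need labels of $n^{1/2-o(1)}$ bits. As totally balanced matrices have VC-dimension at most 2, a general theorem of Alon \cite{A} provides labels of $O(\sqrt n\log n)$ bits for them. Labels of $O(\log n)$ bits are known for several subclasses of chordal bipartite graphs \cite{AAALZ}, but we are not aware of any earlier polylogarithmic bound for the whole class.

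At the cost of a constant factor, the labels can be made to carry much more information.

\begin{theorem}\label{thm:dist}
Chordal bipartite graphs on $n$ vertices have a distance labeling with labels of $O(\log^2 n)$ bits and a constant-time decoder.
\end{theorem}

This bound was known for trees, where it is already optimal \cite{P,GPPR}, and for distance-hereditary graphs \cite{GP03}. Interval graphs have distance labels of $O(\log n)$ bits \cite{GP08}. For chordal graphs, $O(\log^2 n)$ bits suffice if a constant additive error is allowed \cite{GKKPP}, while exact distances require $\Omega(n)$ bits. We will see that Theorem~\ref{thm:dist} extends to strongly chordal graphs.

Spinrad's count shows that neither theorem can be improved, apart from the constants.

\begin{prop}\label{prop:lower}
Every adjacency labeling, and hence every distance labeling, for chordal bipartite graphs on $n$ vertices uses labels of $\Omega(\log^2 n)$ bits. The same holds for strongly chordal graphs.
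\end{prop}

\medskip
Our starting point is an argument of Kor\'andi, Pach and Tomon \cite[Section 5]{KPT}, who proved that $\Gamma$-free matrices contain homogeneous submatrices of linear size. (They work with a rotated complement of $\Gamma$.) They join equal entries that lie in a common row or column, and show that the components of the resulting graph can be traversed by monotone paths, along which each row passes on entries to the next one. Thus, connectivity in one part of the matrix dictates entries elsewhere. We use this idea to express every entry as a connectivity question. These questions are then answered with the least-element lists of Cohen \cite{C}, which were introduced for estimating the sizes of reachability sets.

\bigskip
In Section~\ref{sec:results}, we state the two results on matrices that lie behind our theorems. Section~\ref{sec:tools} collects some tools and proves Proposition~\ref{prop:lower}. The two results are proved in Sections~\ref{sec:corner} and~\ref{sec:intersect}, the former of which also contains the proof of Theorem~\ref{thm:adj}. Theorem~\ref{thm:dist} is proved in Section~\ref{sec:dist}. Applications follow in Section~\ref{sec:app}, and open questions in Section~\ref{sec:remarks}.

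\section{$\Gamma$-free matrices}\label{sec:results}

A \emph{line} of a matrix $M$ is a row or a column. For $i,j\ge0$, the \emph{corner} $M_{i,j}$ is the bipartite graph whose vertices are the first $i$ rows and the first $j$ columns of $M$, and whose edges correspond to the 1-entries in these lines.

\begin{theorem}\label{thm:corner}
Let $M$ be a $\Gamma$-free matrix. Then $M(i,j)=1$ if and only if row $i$ and column $j$ lie in the same component of $M_{i,j}$.
\end{theorem}

The graph $M_{i,j}$ depends on both lines, so this does not yet look like a local description. However, if row $i$ is fixed, then its component in $M_{i,j}$ can only grow with $j$. Likewise, if column $j$ is fixed, then its component can only grow with $i$. A randomly chosen representative of a growing set changes only logarithmically many times, so every line can afford to remember all of its representatives.

To compute distances, we have to decide whether two rows have a 1-entry in a common column, and each vertex will be involved in about $\log n$ such problems. We therefore need a version in which some of the labels are shorter than others.

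\begin{definition}
A family of subsets of a linearly ordered set $L$ is \emph{$\Gamma$-ordered} if for any two members $P,P'$ and every $a\in P\cap P'$, one of the sets $\{b\in P:b>a\}$ and $\{b\in P':b>a\}$ contains the other.
\end{definition}

The rows of a $\Gamma$-free matrix, viewed as sets of columns, form a $\Gamma$-ordered family. This property is preserved if we intersect all members with a fixed subset of $L$, or add singletons to the family. A family is a \emph{chain} if it is totally ordered by inclusion.

\begin{theorem}\label{thm:intersect}
Let $U$ be a set and $L$ a linearly ordered set, both of size at most $n$. Let $(\pi(u))_{u\in U}$ be a $\Gamma$-ordered family of nonempty subsets of $L$. Suppose that $U$ is partitioned into groups so that the sets $\pi(u)$ in each group form a chain, and let $g(u)$ be the size of the group of $u$.

Then the elements of $U$ can be given random labels with the following properties.
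\begin{enumerate}
\item For every outcome, the labels of $u$ and $v$ determine in constant time whether $\pi(u)\cap\pi(v)\neq\emptyset$.
\item The label of $u$ has $O((1+X_u+Y_u)\log n)$ bits, where $X_u$ and $Y_u$ are nonnegative random variables with $\E\,2^{X_u}\le |U|/g(u)$ and $\E\,2^{Y_u}\le |U|/g(u)$.
\end{enumerate}
\end{theorem}

\section{Notation, preliminaries--Proof of Proposition~\ref{prop:lower}}\label{sec:tools}

We write $M(i,j)$ for the entry in row $i$ and column $j$, and identify lines with their indices when this causes no confusion. We assume throughout that $n\ge2$. The following characterization was mentioned in the introduction.

\begin{theorem}[\cite{AF,HKS,L}]\label{thm:order}
A bipartite graph is chordal bipartite if and only if its two vertex classes can be ordered so that its biadjacency matrix is $\Gamma$-free.
\end{theorem}

As $\Gamma$ is symmetric, either vertex class can play the role of the columns.

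Constant decoding time will come from fusion trees. A \emph{predecessor query} asks for the largest element of a stored set that does not exceed a given number.

\begin{theorem}[Fredman, Willard \cite{FW}]\label{thm:fusion}
A set of $s=O(\log n)$ integers of $O(\log n)$ bits each can be stored in $O(s+1)$ words so that predecessor queries take constant time.
\end{theorem}

In fact, the query time is $O(1+\log s/\log\log n)$ for every $s$. Thus, in the statement of Theorem~\ref{thm:intersect}, the constant time bound is to be understood for labels of polylogarithmic length. These are the only ones we use.

The next lemma is the standard estimate for records in a random permutation, on which the lists of \cite{C} are based.

\begin{lemma}\label{lem:records}
Let $T$ be a set of size $N$, and let $T_0\subs T_1\subs\dots\subs T_r\subs T$ with $|T_0|\ge g\ge1$. Order $T$ uniformly at random, and let $X$ be the number of indices $t\ge1$ such that the first element of $T_t$ differs from the first element of $T_{t-1}$. Then $\E\,2^X\le N/g$.
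\end{lemma}

\begin{proof}
Enumerate $T$ as $x_1,\dots,x_N$ so that each $T_t$ is an initial segment. Call $a$ a record if $x_a$ precedes all of $x_1,\dots,x_{a-1}$ in the random order. Then $X$ is at most the number of records $a>g$. The relative ranks of $x_a$ in $\{x_1,\dots,x_a\}$, for $a=1,\dots,N$, are independent and uniformly distributed. So $a$ is a record with probability $1/a$, independently for different $a$, and
\[ \E\,2^X\le\prod_{a=g+1}^N\left(1+\frac1a\right)=\frac{N+1}{g+1}\le\frac Ng. \qedhere\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
A graph on the vertex set $[n]$ is determined by the sequence of its $n$ labels. Hence, labels of at most $b$ bits can describe at most $2^{(b+1)n}$ graphs. By \cite{S95}, both classes have $2^{\Omega(n\log^2n)}$ members on $[n]$.
\end{proof}

\section{Components of corners--Proof of Theorems~\ref{thm:corner} and~\ref{thm:adj}}\label{sec:corner}

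We begin with a version of the monotone path argument of \cite{KPT}.

\begin{proof}[Proof of Theorem~\ref{thm:corner}]
If $M(i,j)=1$, then the two lines are adjacent in $M_{i,j}$. Conversely, let $v_0v_1\dots v_t$ be a shortest path in $M_{i,j}$ from row $i$ to column $j$. Then $t$ is odd, and we have to show that $t=1$. Suppose that $t\ge3$. The lines $v_s$ and $v_{s+2}$ are either two rows or two columns, so their indices can be compared. We prove by induction that
\[ v_s>v_{s+2}\qquad\text{for every } 0\le s\le t-2. \]
This holds for $s=0$, because $v_0$ is the last row of the corner. Now let $s+3\le t$, and suppose that $v_s>v_{s+2}$ but $v_{s+1}<v_{s+3}$. Consider the $2\times2$ submatrix spanned by the lines $v_{s+2}<v_s$ and $v_{s+1}<v_{s+3}$. Three of its entries are edges of the path. The remaining one, in the bottom right position, belongs to $v_s$ and $v_{s+3}$, and it is 0 because the path is shortest. This is a copy of $\Gamma$, which is impossible. Hence $v_{s+1}>v_{s+3}$.

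For $s=t-2$, we obtain $v_{t-2}>v_t$. This is a contradiction, as $v_t$ is the last column of the corner.
\end{proof}

We now turn this description into labels. Place $N$ \emph{tokens} on the lines of a $\Gamma$-free matrix $M$, allowing any number of tokens on a line, and order the tokens uniformly at random. The component of row $i$ \emph{at time $t$} is its component in $M_{i,t}$. The component of column $j$ at time $t$ is its component in $M_{t,j}$. If the component of a line at time $t$ contains a token, then the first such token is the \emph{leader} of the line at time $t$.

Suppose that a line has a leader at time $t_0$. Its \emph{list from time $t_0$} consists of the pairs $(t,h)$, where $t$ is $t_0$ or a later time at which the leader changes, and $h$ is the leader at time $t$. The leader at any time after $t_0$ can be found by one predecessor query in this list.

\begin{lemma}\label{lem:leaders}
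\begin{enumerate}
\item Suppose that row $i$ has a leader at time $j$, and column $j$ has a leader at time $i$. Then $M(i,j)=1$ if and only if these two leaders are the same.
\item If the component of a line at time $t_0$ contains at least $g\ge1$ tokens, then its list from time $t_0$ has $1+X$ pairs, where $\E\,2^X\le N/g$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the first statement, both components are taken in the same graph $M_{i,j}$. They are therefore equal or disjoint, and they have the same leader exactly if they are equal. So the statement follows from Theorem~\ref{thm:corner}.

For the second statement, note that the components of a fixed line increase with time, and do not depend on the order of the tokens. Now apply Lemma~\ref{lem:records}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:adj}]
Let $M$ be a $\Gamma$-free biadjacency matrix of the graph, so $M$ has $n$ lines. Put one token on each line. The label of a line consists of a bit that tells whether it is a row or a column, its index, and its list from time 0. Two rows, or two columns, are never adjacent. For a row and a column, the decoder applies the first part of Lemma~\ref{lem:leaders}.

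By the second part of the lemma and Markov's inequality, a given list has more than $1+2\log n$ pairs with probability less than $n/n^2$. Hence, there is an order of the tokens for which all $n$ lists have at most $1+2\log n$ pairs. A pair takes at most $2\lceil\log(n+1)\rceil$ bits, which gives the first bound. The decoder only makes two predecessor queries and a comparison, so the second statement follows if we store the lists as in Theorem~\ref{thm:fusion}.
\end{proof}

\section{Intersecting rows--Proof of Theorem~\ref{thm:intersect}}\label{sec:intersect}

The idea is to connect each group through a new column, placed before all the others. If this column carries a token for every member of the group, then the members of a large group start in a component with many tokens, and their leaders rarely change.

\begin{proof}[Proof of Theorem~\ref{thm:intersect}]
We construct a matrix $M$ whose rows are the elements of $U$. They are sorted in the colexicographic order of their sets: if $\pi(u)\ne\pi(v)$, then $u<v$ exactly when the largest element of the symmetric difference of $\pi(u)$ and $\pi(v)$ belongs to $\pi(v)$. Rows with equal sets are ordered arbitrarily. The matrix starts with one column for each group, and these are followed by the elements of $L$, in their given order. Row $u$ has 1-entries in the column of its group and in the columns of $\pi(u)$, and 0-entries elsewhere.

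\begin{claim}
$M$ is $\Gamma$-free.
\end{claim}

\begin{proof}
Let $u<v$ be rows and $a<b$ columns with $M(u,a)=M(u,b)=M(v,a)=1$. As row $u$ has only one 1-entry in the group columns, we have $b\in\pi(u)$. We need to show that $b\in\pi(v)$.

If $a$ is a group column, then $\pi(u)$ and $\pi(v)$ belong to a chain. Since $u<v$, this means that $\pi(u)\subs\pi(v)$. Now let $a\in L$, and suppose that $b\notin\pi(v)$. As the family is $\Gamma$-ordered, the part of $\pi(v)$ after $a$ is then properly contained in the part of $\pi(u)$ after $a$. So the largest element of the symmetric difference belongs to $\pi(u)$, contradicting $u<v$.
\end{proof}

Let $m(u)$ be the largest element of $\pi(u)$.

\begin{claim}\label{claim:last}
If $u<v$, then $\pi(u)\cap\pi(v)\ne\emptyset$ if and only if $M(v,m(u))=1$.
\end{claim}

\begin{proof}
If $M(v,m(u))=1$, then $m(u)$ is a common element. Conversely, let $a$ be a common element. If $a=m(u)$, we are done. Otherwise $a<m(u)$, and $M(v,m(u))=0$ would create a copy of $\Gamma$ in rows $u,v$ and columns $a,m(u)$.
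\end{proof}

On the column of each group, place as many tokens as the group has members. This makes $|U|$ tokens altogether. Let $t_0$ be the number of groups. The label of $u$ consists of
\begin{itemize}
\item the index of row $u$ and the index of column $m(u)$,
\item the list of row $u$ from time $t_0$, and
\item the list of column $m(u)$ from time $u$.
\end{itemize}
The component of row $u$ at time $t_0$ contains the column of the group of $u$. The same is true for the component of column $m(u)$ at time $u$, because in $M_{u,m(u)}$ both columns are adjacent to row $u$. So both lists start from a component with at least $g(u)$ tokens. By Lemma~\ref{lem:leaders}, they have $1+X_u$ and $1+Y_u$ pairs, with $X_u$ and $Y_u$ as required.

It remains to describe the decoder. If $u=v$, the sets intersect. Otherwise, we may assume that $u<v$. The label of $v$ gives the leader of row $v$ at time $m(u)$, since this time is later than $t_0$. The label of $u$ gives the leader of column $m(u)$ at time $v$, since $v>u$. By Lemma~\ref{lem:leaders} and Claim~\ref{claim:last}, these leaders agree if and only if $\pi(u)\cap\pi(v)\neq\emptyset$. Again, this takes two predecessor queries.
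\end{proof}

\section{Distances--Proof of Theorem~\ref{thm:dist}}\label{sec:dist}

In this section, we combine Theorem~\ref{thm:intersect} with two classical devices: the layering partition of a graph \cite{BCD,CD}, and the distinction between heavy and light branches of a tree \cite{ST}. We first show that a distance is determined by two intersection tests. Then we show that each vertex only needs to prepare for $O(\log n)$ tests, and that the costs of these telescope.

Let $G$ be a chordal bipartite graph on $n$ vertices. By adding the name of the component to each label, we may assume that $G$ is connected. Fix a root, and let $L_j$ be the set of vertices at distance $j$ from it. As $G$ is bipartite, every edge joins two consecutive layers. We write $p(u)$ for the index of the layer of $u$. For $s\in L_{j+1}$, let $N^-(s)$ be the set of neighbors of $s$ in $L_j$, which is nonempty. For $0\le j\le p(u)$, let
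\[ \pi_j(u)=\{a\in L_j: d(a,u)=p(u)-j\} \]
be the set of \emph{ancestors} of $u$ in $L_j$. Then $\pi_{p(u)}(u)=\{u\}$, and
\begin{equation}\label{eq:anc}
\pi_j(u)=\bigcup_{s\in\pi_{j+1}(u)}N^-(s)\qquad\text{for } j<p(u).
\end{equation}

A \emph{block of level $j$} is the vertex set of a component of $G[L_j\cup L_{j+1}\cup\cdots]$. Any two blocks are nested or disjoint. For $j\le p(u)$, we denote by $A_j(u)$ the block of level $j$ that contains $u$.

\begin{lemma}\label{lem:chain}
Let $B$ be a block of level $j+2$, where $j\ge0$, and let $S$ be the set of vertices in $L_{j+1}$ that have a neighbor in $B$. Then the sets $N^-(s)$, $s\in S$, form a chain. Moreover, for every $u\in B$, the set $\pi_j(u)$ is a member of this chain.
\end{lemma}

\begin{proof}
Suppose that $s,s'\in S$, $a\in N^-(s)\setminus N^-(s')$ and $a'\in N^-(s')\setminus N^-(s)$. Take a shortest path between $s$ and $s'$ among those with interior in $B$. Also take a shortest path between $a$ and $a'$ among those with interior in $L_0\cup\dots\cup L_{j-1}$. Such a path exists, as $a$ and $a'$ can be connected through the root. Both paths are induced and have at least two edges. Since edges only join consecutive layers, the only edges between the two paths are $as$ and $a's'$. So we have found an induced cycle of length at least 6, a contradiction.

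If $u\in B$, then $\pi_{j+1}(u)\subs S$. By \eqref{eq:anc}, $\pi_j(u)$ is the union of some members of the chain, so it is equal to the largest of them.
\end{proof}

The formula in the next lemma expresses the known fact that chordal bipartite graphs are modular \cite{B}. We include its short proof.

\begin{lemma}\label{lem:formula}
Let $u$ and $v$ be vertices, and let $k$ be the largest index with $\pi_k(u)\cap\pi_k(v)\ne\emptyset$. Then
\[ d(u,v)=p(u)+p(v)-2k. \]
Furthermore, if $i$ is the largest level of a block containing both $u$ and $v$, then $i-2\le k\le i$.
\end{lemma}

\begin{proof}
The root is a common ancestor, so $k$ is well defined, and clearly $d(u,v)\le p(u)+p(v)-2k$. Among the shortest paths from $u$ to $v$, take one that minimizes the sum of $p(x)$ over its vertices $x$. Suppose that it has an interior vertex $y$ whose two neighbors $s,s'$ on the path both lie in the layer before that of $y$. As $s\neq s'$, this layer is not $L_0$. By Lemma~\ref{lem:chain}, the nonempty sets $N^-(s)$ and $N^-(s')$ are nested, so they have a common element. Replacing $y$ with this element decreases the sum, which is impossible. Hence, along our path, $p$ first decreases and then increases. The vertex where it is smallest is a common ancestor of $u$ and $v$, and the formula follows.

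A common ancestor in $L_k$ connects $u$ and $v$ within the layers of index at least $k$, so $k\le i$. If $i\ge2$, then $\pi_{i-2}(u)$ and $\pi_{i-2}(v)$ are nonempty members of a chain by Lemma~\ref{lem:chain}, so $k\ge i-2$. For $i<2$, this inequality is trivial.
\end{proof}

For a block $A$ of level $j$ and $u,v\in A$, the \emph{test at $A$} asks whether $\pi_j(u)\cap\pi_j(v)\ne\emptyset$. Let us check that Theorem~\ref{thm:intersect} applies to this test, with $U=A$, $L=L_j$ and $\pi=\pi_j$.

The layer $L_j$ is contained in one vertex class of $G$. We order it as in Theorem~\ref{thm:order}, with this class indexing the columns. By Lemma~\ref{lem:chain}, each $\pi_j(u)$ is a singleton or a set $N^-(s)$ with $s\in L_{j+1}$, so these sets form a $\Gamma$-ordered family. The groups are the blocks of level $j+2$ inside $A$, together with the singletons of the remaining vertices of $A$. By the same lemma, the sets in each group form a chain. The size of the group of $u$ is
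\[ g_j(u)=\begin{cases}|A_{j+2}(u)|&\text{if } j\le p(u)-2,\\ 1&\text{otherwise.}\end{cases} \]
We apply the theorem to every block, with independent random choices, and call the resulting labels \emph{test labels}. Observe that
\begin{equation}\label{eq:tele}
\prod_{j=0}^{p(u)}\frac{|A_j(u)|}{g_j(u)}\le n^2.
\end{equation}
Indeed, all terms cancel except for $|A_0(u)|$ and, if $p(u)\geq1$, $|A_1(u)|$. Note also that every factor in \eqref{eq:tele} is at least 1.

A vertex may lie in too many blocks to store a test label for each of them. If a block $A$ of level $j$ contains a block of level $j+2$ with more than $|A|/2$ vertices, we call the latter the \emph{heavy part} of $A$. It is clearly unique. We say that $A$ is \emph{light} for $u\in A$ if $u$ does not belong to a heavy part of $A$. In this case, either $j\ge p(u)-1$, or the corresponding factor in \eqref{eq:tele} is at least 2. So at most $2+2\log n$ blocks are light for $u$.

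The vertices of a heavy part will store nothing about $A$. Instead, we use a single ordering of $V(G)$ that agrees with all the chains at the same time. Sort the vertices lexicographically by the sequences
\[ \big(|\pi_0(v)|,\ |\pi_1(v)|,\ \dots,\ |\pi_{p(v)}(v)|,\ 0,\ 0,\ \dots\big), \]
breaking ties arbitrarily. The \emph{rank} of a vertex is its position in this order.

\begin{lemma}\label{lem:rank}
Let $v$ and $v'$ belong to the same block of level $j+2$. If $v$ has smaller rank than $v'$, then $\pi_j(v)\subs\pi_j(v')$.
\end{lemma}

\begin{proof}
If not, then $\pi_j(v')$ is a proper subset of $\pi_j(v)$ by Lemma~\ref{lem:chain}. By \eqref{eq:anc}, we then have $\pi_h(v')\subs\pi_h(v)$ for all $h\le j$. So the sequence of $v'$ is lexicographically smaller than that of $v$, a contradiction.
\end{proof}

For a block $A$ of level $j$ and $u\in A$, let $\tau_A(u)$ be the smallest rank of a vertex $v$ in the heavy part of $A$ such that $\pi_j(u)\cap\pi_j(v)\ne\emptyset$. If there is no such vertex, we set $\tau_A(u)=n+1$. Lemma~\ref{lem:rank} shows that for every $v$ in the heavy part,
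\begin{equation}\label{eq:threshold}
\pi_j(u)\cap\pi_j(v)\ne\emptyset\quad\text{if and only if the rank of $v$ is at least }\tau_A(u).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:dist}]
As blocks are nested or disjoint, we can number the vertices so that every block is an interval. The label of $u$ contains its number, its rank and $p(u)$. In addition, for every block $A$ that is light for $u$, it contains
\begin{itemize}
\item the level of $A$ and the two endpoints of its interval,
\item the threshold $\tau_A(u)$, and
\item the test label of $u$ at $A$.
\end{itemize}
We say that $u$ \emph{lists} these blocks.

Let us first bound the length of the labels. Let $X$ be the sum of the variables $X_u$ of Theorem~\ref{thm:intersect} over the blocks listed by $u$, and define $Y$ in the same way from the variables $Y_u$. The terms of $X$ are independent, so $\E\,2^X\le n^2$ by \eqref{eq:tele}. By Markov's inequality, $X>4\log n$ has probability less than $n^{-2}$, and the same holds for $Y$. There are $2n\le n^2$ such events in total, so we can fix an outcome in which none of them occurs. Since every vertex lists $O(\log n)$ blocks, all labels then have $O(\log^2n)$ bits.

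Now we are given the labels of two distinct vertices $u$ and $v$. Let $i$ be the largest level of a block containing both. The block $A_i(u)$ is listed by at least one of them, and so is $A_{i-1}(u)$ if $i\ge1$. Indeed, if neither vertex lists a common block of level $j\ge i-1$, then both belong to its heavy part, which is a common block of level $j+2>i$. The decoder can therefore find $i$: it is the largest level of a block that is listed by one of the two vertices and contains the number of the other.

Next, the decoder performs the test at $A_i(u)$ and, if $i\ge1$, at $A_{i-1}(u)$. If both vertices list the block in question, it uses their test labels. If only one of them does, then the other lies in the heavy part, and it uses \eqref{eq:threshold}. By Lemma~\ref{lem:formula}, the outcomes of these tests determine $k$, and hence $d(u,v)$.

Finally, we consider the running time. The intervals listed by a vertex cut $[n]$ into $O(\log n)$ segments. For each segment, we store the largest level of a listed block containing it. Then $i$ is found by one predecessor query in each label. The data belonging to a given level are located by another predecessor query, and each test takes constant time. All of these queries concern sets of size $O(\log n)$, and the sets in one label have total size $O(\log n)$. By Theorem~\ref{thm:fusion}, decoding takes constant time, and the labels grow only by a constant factor.
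\end{proof}

\section{Applications}\label{sec:app}

We give three consequences of our results.

\subsection{Strongly chordal graphs}

A chordal graph is \emph{strongly chordal} if every even cycle of length at least 6 has a chord that joins two vertices at odd distance along the cycle. Farber \cite{F} proved that the incidence matrix of the vertices and the maximal cliques of a strongly chordal graph is totally balanced.

\begin{corollary}
Strongly chordal graphs on $n$ vertices have a distance labeling with labels of $O(\log^2n)$ bits and a constant-time decoder. This length is optimal, even for adjacency labelings.
\end{corollary}

\begin{proof}
A chordal graph $G$ on $n$ vertices has at most $n$ maximal cliques. So the incidence graph of its vertices and maximal cliques has at most $2n$ vertices, and it is chordal bipartite by Farber's theorem. The distance between two vertices of $G$ in the incidence graph is twice their distance in $G$. Now apply Theorem~\ref{thm:dist} and Proposition~\ref{prop:lower}.
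\end{proof}

In particular, storing all the labels gives an exact distance oracle with $O(n\log^2n)$ bits and constant query time, for strongly chordal as well as for chordal bipartite graphs. Up to a constant factor, this is the space needed just to specify the graph.

\subsection{Universal graphs}

A graph is \emph{universal} for a family if it contains each member of the family as an induced subgraph. Kannan, Naor and Rudich \cite{KNR} observed that an adjacency labeling with distinct labels defines a universal graph on the set of possible labels. Conversely, a universal graph on $N$ vertices contains at most $N^n$ different graphs on $[n]$. Together with Spinrad's count, Theorem~\ref{thm:adj} thus gives the following.

\begin{corollary}
The smallest universal graph for the chordal bipartite graphs on $n$ vertices has $n^{\Theta(\log n)}$ vertices. More precisely, $n^{(4+o(1))\log n}$ vertices suffice.
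\end{corollary}

\subsection{Covering with all-1 submatrices}

The theorem of \cite{KPT} finds one large homogeneous submatrix in a totally balanced matrix. Our lists provide an economical covering of all the 1-entries.

\begin{corollary}
The 1-entries of a totally balanced matrix with $n$ lines can be covered by all-1 submatrices so that every line meets $O(\log^3n)$ of them.
\end{corollary}

\begin{proof}
Take the lists from the proof of Theorem~\ref{thm:adj}. We claim that $M(i,j)=1$ if and only if, for some token $h$, the list of row $i$ contains a pair $(a,h)$ with $a\le j$, and the list of column $j$ contains a pair $(b,h)$ with $b\le i$. If $M(i,j)=1$, we can take the common leader as $h$. Conversely, if there is such a token, then both lines are connected to it in $M_{i,j}$, and Theorem~\ref{thm:corner} applies.

Let $q=\lceil\log(n+1)\rceil$. For every $0\le a\le n$, fix a partition $\mathcal D(a)$ of $[a,2^q)$ into at most $q+1$ dyadic intervals. For a token $h$ and dyadic intervals $I,J\subs[0,2^q)$, form the following submatrix. Its rows are those $i\in I$ whose list contains a pair $(a,h)$ with $J\in\mathcal D(a)$. Its columns are those $j\in J$ whose list contains a pair $(b,h)$ with $I\in\mathcal D(b)$. By our claim, these submatrices are all-1, and they cover every 1-entry. Each index lies in $q+1$ dyadic intervals, so a line belongs to at most $(1+2\log n)(q+1)^2$ of them.
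\end{proof}

\section{Concluding remarks}\label{sec:remarks}

We have determined the order of magnitude of the optimal label length, but not the leading constant. Theorem~\ref{thm:adj} implies that there are at most $2^{(4+o(1))n\log^2n}$ chordal bipartite graphs on $[n]$. It would be interesting to find the best constants in the counting problem and in the labeling problem, and to decide whether they agree.

\medskip
By reversing the order of the rows or the columns, and by exchanging 0 and 1, our labels for the entries extend to matrices that avoid any given $2\times2$ matrix with an odd number of 1-entries. They do not extend to all $2\times2$ matrices. The incidence matrix of a projective plane, with any set of its 1-entries turned into 0, avoids the all-1 $2\times2$ matrix. This gives $2^{\Omega(n^{3/2})}$ matrices, so labels of $\Omega(\sqrt n)$ bits are needed in that case. For which larger matrices $P$ do the $P$-free matrices have labels of polylogarithmic length?

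\medskip
Dabrowski, Lozin and Zamaraev \cite{DLZ} showed that if a fixed forest is excluded as an induced subgraph, then only $2^{O(n\log n)}$ chordal bipartite graphs on $[n]$ remain. For such classes, one may hope for labels of $O(\log n)$ bits, and some cases of this are proved in \cite{AAALZ}. Our results do not decide this question, since they only give $O(\log^2 n)$ bits here as well.

\begin{thebibliography}{99}

\bibitem{AAALZ} B. Alecu, V. E. Alekseev, A. Atminas, V. Lozin and V. Zamaraev, Graph parameters, implicit representations and factorial properties, \emph{Discrete Math.} 346 (2023), 113573.

\bibitem{A} N. Alon, Implicit representation of sparse hereditary families, \emph{Discrete Comput. Geom.} 72 (2024), 476--482.

\bibitem{AF} R. P. Anstee and M. Farber, Characterizations of totally balanced matrices, \emph{J. Algorithms} 5 (1984), 215--230.

\bibitem{B} H.-J. Bandelt, Hereditary modular graphs, \emph{Combinatorica} 8 (1988), 149--157.

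\bibitem{BCD} A. Brandst\"adt, V. Chepoi and F. Dragan, Distance approximating trees for chordal and dually chordal graphs, \emph{J. Algorithms} 30 (1999), 166--184.

\bibitem{CD} V. Chepoi and F. Dragan, A note on distance approximating trees in graphs, \emph{European J. Combin.} 21 (2000), 761--766.

\bibitem{C} E. Cohen, Size-estimation framework with applications to transitive closure and reachability, \emph{J. Comput. System Sci.} 55 (1997), 441--453.

\bibitem{DLZ} K. Dabrowski, V. V. Lozin and V. Zamaraev, On factorial properties of chordal bipartite graphs, \emph{Discrete Math.} 312 (2012), 2457--2465.

\bibitem{F} M. Farber, Characterizations of strongly chordal graphs, \emph{Discrete Math.} 43 (1983), 173--189.

\bibitem{FW} M. L. Fredman and D. E. Willard, Surpassing the information theoretic bound with fusion trees, \emph{J. Comput. System Sci.} 47 (1993), 424--436.

\bibitem{GKKPP} C. Gavoille, M. Katz, N. A. Katz, C. Paul and D. Peleg, Approximate distance labeling schemes, in: \emph{Proc. 9th European Symposium on Algorithms} (2001), 476--487.

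\bibitem{GP03} C. Gavoille and C. Paul, Distance labeling scheme and split decomposition, \emph{Discrete Math.} 273 (2003), 115--130.

\bibitem{GP08} C. Gavoille and C. Paul, Optimal distance labeling for interval graphs and related graph families, \emph{SIAM J. Discrete Math.} 22 (2008), 1239--1258.

\bibitem{GPPR} C. Gavoille, D. Peleg, S. P\'erennes and R. Raz, Distance labeling in graphs, \emph{J. Algorithms} 53 (2004), 85--112.

\bibitem{HH} H. Hatami and P. Hatami, The implicit graph conjecture is false, in: \emph{Proc. 63rd IEEE Symposium on Foundations of Computer Science} (2022), 1134--1137.

\bibitem{HKS} A. J. Hoffman, A. W. J. Kolen and M. Sakarovitch, Totally-balanced and greedy matrices, \emph{SIAM J. Algebraic Discrete Methods} 6 (1985), 721--730.

\bibitem{KNR} S. Kannan, M. Naor and S. Rudich, Implicit representation of graphs, \emph{SIAM J. Discrete Math.} 5 (1992), 596--603.

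\bibitem{KPT} D. Kor\'andi, J. Pach and I. Tomon, Large homogeneous submatrices, \emph{SIAM J. Discrete Math.} 34 (2020), 2532--2552; arXiv:1903.06608.

\bibitem{L} A. Lubiw, Doubly lexical orderings of matrices, \emph{SIAM J. Comput.} 16 (1987), 854--879.

\bibitem{P} D. Peleg, Proximity-preserving labeling schemes, \emph{J. Graph Theory} 33 (2000), 167--176.

\bibitem{ST} D. D. Sleator and R. E. Tarjan, A data structure for dynamic trees, \emph{J. Comput. System Sci.} 26 (1983), 362--391.

\bibitem{S95} J. P. Spinrad, Nonredundant 1's in $\Gamma$-free matrices, \emph{SIAM J. Discrete Math.} 8 (1995), 251--257.

\bibitem{S03} J. P. Spinrad, \emph{Efficient Graph Representations}, Fields Institute Monographs 19, American Mathematical Society, 2003.

\end{thebibliography}

\end{document}
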